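# Positive solutions of Schrödinger equations under sharp local conditions on the nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find small positive solutions of $-\Delta u+V(x)u=\lambda f(u)$ in $\mathbb R^N$ for large $\lambda$, with hypotheses on $f$ only near $0$. The subcritical power bound of Adachi, Ikoma and Watanabe is replaced by a sharp condition, which is void for $N\le2$. For trapping potentials their condition $sf(s)>2F(s)$ is removed, apart from an explicit null set of resonant $\lambda$. No exceptions are needed if $N\ge2$ and $V$ satisfies a mild decay condition. We also solve the equation with a nonresonant Berestycki–Lions nonlinearity for every continuous trapping potential, and show that nonresonance cannot be dropped.

## 1. Introduction

Let $N\ge1$, $V\in C(\mathbb R^N)$, $V_0:=\inf V>0$, $f\in C([0,\delta_0])$ and $F(s)=\int_0^sf$. Consider
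$$-\Delta u+V(x)u=\lambda f(u),\qquad u>0,\quad u\in H^1(\mathbb R^N).\tag{$P_\lambda$}$$
Put $2^*=2N/(N-2)$ for $N\ge3$ and $2^*=\infty$ otherwise. We treat two classes of potentials.

* **(T)** $V(x)\le V_\infty:=\lim_{|y|\to\infty}V(y)<\infty$ for all $x$.
* **(C)** The space $H_V=\{u\in H^1:\int Vu^2<\infty\}$ embeds compactly in $L^2$.

### Known results

Extending work of Costa–Wang [CW] and do Ó–Medeiros–Severo [DMS], Adachi, Ikoma and Watanabe [AIW, Theorem 1.1] solved $(P_\lambda)$ for all large $\lambda$ when $f(s)=o(s)$ and

* **(f3)** $\liminf_{s\to0^+}F(s)/s^p>0$ for some $p\in(2,2^*)$;
* **(f4)** $sf(s)>2F(s)$ for all small $s>0$.

They assume either (T) or a condition (V4) that implies (C). To my knowledge this is the best previous result for these potentials.

For the equation without a parameter,
$$-\Delta u+V(x)u=h(u),\tag{1}$$
the Berestycki–Lions conditions [BL, BGK] suffice when $V$ is constant. Under (T), the results for general $h$ require control of $\nabla V$. Jeanjean and Tanaka [JT3] treat superlinear $h$ when $|x||\nabla V|\le\varphi^2$ with $\varphi\in L^2\cap W^{1,\infty}$. Tang and Chen [TC] treat Berestycki–Lions nonlinearities when $N\ge3$, $V\in C^1$ and $x\cdot\nabla V\le\theta(N-2)^2/(2|x|^2)$ with $\theta<1$.

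### New results

Our basic assumption is

* **(F0)** $f(s)=o(s)$ as $s\to0^+$, and $F>0$ along some sequence tending to $0$.

We also use one of the following alternatives.

* **(F1)** $N\le2$; or $N\ge3$ and $\limsup_{s\to0^+}F(s)/s^{2^*}=\infty$.
* **(F2)** $f$ has positive zeros accumulating at $0$.
* **(F3)** $N\ge3$ and $sf(s)\le2^*F(s)$ near $0$, with strict inequality along a sequence tending to $0$.

Let $\Phi(s)=2F(s)/s^2$. Under (T) and (F0), for large $\lambda$ the equation $\lambda\Phi(s)=V_\infty$ has a least positive root $\xi_\lambda$, and $\xi_\lambda\to0$ as $\lambda\to\infty$. The *resonant set*
$$\mathcal R=\{\lambda:\Phi'(\xi_\lambda)=0\}$$
has measure zero by Sard's theorem. Under (f4) it contains no large $\lambda$. Resonance is harmless under the following condition.

* **(D)** $N\ge2$, and either $V_\infty-V(x)=o(|x|^{-3/2})$ at infinity, or $V$ is locally Lipschitz with $(x\cdot\nabla V)_+\in L^1+L^N$.

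**Theorem 1.** *Assume (F0) and let $0<\delta\le\delta_0$.*

*(a) Assume (T) and one of (F1), (F2), (F3). Then $(P_\lambda)$ has a solution with $\|u\|_\infty\le\delta$ for every sufficiently large $\lambda\notin\mathcal R$. If (D) holds, it has one for every sufficiently large $\lambda$.*

*(b) Assume (C). Assume also either (F2), or (F1) together with $sf(s)\ge2F(s)$ near $0$. Then $(P_\lambda)$ has a solution with $\|u\|_\infty\le\delta$ for every sufficiently large $\lambda$.*

This contains [AIW, Theorem 1.1]. New examples include $f=e^{-1/s}$ for $N\le2$, $F=s^{2^*}\log(1/s)$ for $N\geq 3$, and $f=s^q\sin(1/s)$ for any $q>1$. Part (a) also covers $f=s^{2^*-1}-s^q$ with $q>2^*-1$.

For (1), write $H(s)=\int_0^sh$, $g(s)=h(s)-V_\infty s$ and $G(s)=\int_0^sg$. Assume

* **(H)** $h\in C([0,\infty))$, $h(s)=o(s)$ as $s\to0^+$, and $G$ is positive somewhere.

Let $\xi$ be the least positive zero of $G$. Then $g(\xi)\ge0$, and we call $h$ *nonresonant* if $g(\xi)>0$.

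**Theorem 2.** *Assume (T) and (H). As $s\to\infty$, assume $h_+(s)=o(s^{2^*-1})$ if $N\ge3$, and $h_+(s)=O(e^{\alpha s^2})$ for every $\alpha>0$ if $N=2$. If $h$ is nonresonant, or if (D) holds, then (1) has a positive solution in $H^1$.*

The gradient conditions of [JT3] and [TC] each imply (D). In the nonresonant case nothing beyond (T) is required of $V$.

**Theorem 3.** *For each $N\ge2$ there are a compactly supported $h\in C^1([0,\infty))$ and a radial nondecreasing Lipschitz potential $V$, satisfying (H) and (T), for which (1) has no positive solution in $H^1$. Moreover, $V_\infty-V$ and $x\cdot\nabla V$ are $O(1/|x|)$.*

Thus the Berestycki–Lions conditions alone do not suffice for trapping potentials. Also, Theorem 2 fails if $L^N$ in (D) is replaced by any $L^q$ with $q>N$.

### Sharpness and scope

If $V$ is constant and $N\ge3$, the Pohozaev and Nehari identities give
$$\Big(\frac{2^*}2-1\Big)V\int u^2=\lambda\int\big(2^*F(u)-uf(u)\big).$$
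Hence there are no small solutions if $F/s^{2^*}$ is nondecreasing near $0$. Consequently, among $f$ satisfying (F0) with $F/s^{2^*}$ monotone near $0$, the hypothesis of Theorem 1(a) is necessary as well as sufficient.

The set $\mathcal R$ cannot be omitted in general. Take $N=1$, $V\equiv1$ and $F=s^3(2+\sin(3\log s))$. The local maximum points $s_j\to0$ of $\Phi$ satisfy $\Phi<\Phi(s_j)$ on $(0,s_j)$. A solution satisfies $u'^2=u^2(1-\lambda\Phi(u))$. For $\lambda=1/\Phi(s_j)$ it would therefore reach the equilibrium $s_j$ with zero speed, contradicting ODE uniqueness.

Two questions remain open here. One is whether $sf\ge2F$ can be removed from part (b). The other is whether, for $N\ge2$, a single pair $(V,f)$ as in part (a) can have arbitrarily large values of $\lambda$ without a solution.

### Method

We do not bound Palais–Smale sequences on $\mathbb R^N$. Instead, we minimize the energy on the boundary of the basin of attraction of $0$, in the spirit of Liu–Sun [LS]. The minimizers have three local properties that survive limits and do not involve $h'$. One is the Sternberg–Zumbrun inequality [SZ]. Its use to produce one-dimensional limits follows an idea of Liu–Wang–Wei–Wu [LWWW]. Our local estimate adapts the $H^1$ estimate of Cabré–Figalli–Ros-Oton–Serra [CFRS]; see [DF, FZ] for other uses of that estimate with finite Morse index.

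## 2. Threshold solutions

Nonlinearities are continuous, are $o(s)$ at $0$, and are extended by $0$ to $s<0$. Put
$$e(v)=\tfrac12|\nabla v|^2+\tfrac12Vv^2-H(v),\qquad I(v)=\int e(v).$$
We write $I_\infty$ when $V$ is replaced by $V_\infty$. Let $c(V,h)=\inf_\gamma\max I\circ\gamma$, where $\gamma$ ranges over paths in $H_V$ from $0$ to $\{I<0\}$. Fix $\psi_1\in C_c^\infty(B_2)$ with $0\le\psi_1\le1$ and $\psi_1=1$ on $B_1$, and put $\psi_R=\psi_1(\cdot/R)$.

Bounded solutions of (1) belong to $W^{2,q}_{\rm loc}$ for all $q<\infty$, and have bounded gradient if $V$ is bounded. Nonnegative nontrivial ones are positive by the strong maximum principle. Put $e_0=\frac12|\nabla u|^2-H(u)$. Multiplying (1) by $\psi\,x\cdot\nabla u$, with $\psi\in C_c^\infty$, gives
$$\int\psi|\nabla u|^2=\int\psi\,(Ne_0-Vu\,x\cdot\nabla u)+\int\big(e_0x-(x\cdot\nabla u)\nabla u\big)\cdot\nabla\psi.\tag{2}$$

Define $\mathcal A=\mathcal A(u)\ge0$ by $\mathcal A^2=|D^2u|^2-|\nabla|\nabla u||^2$. It vanishes a.e. on $\{\nabla u=0\}$. Elsewhere let $\nu=\nabla u/|\nabla u|$. In an orthonormal frame with last vector $\nu$ we have $\mathcal A^2=\sum_{i<N}\sum_ju_{ij}^2$. Hence
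$$\mathcal A=|\nabla u||D\nu|,\qquad|\Delta u-u_{\nu\nu}|\le C\mathcal A,\qquad|D^2u|\le|\Delta u|+C\mathcal A.\tag{3}$$

**Definition.** For continuous $V\ge0$ and $c\ge0$, let $\mathcal S(V,h,c)$ be the set of bounded solutions $u\ge0$ of (1) on $\mathbb R^N$ with the following properties.

* **(S1)** $I(v)\ge0$ for every compactly supported $v\in H^1$ with $0\le v\le u$.
* **(S2)** $D_u(v):=\int\big(e(u)-e(u-v)\big)\le c$ for every such $v$.
* **(S3)** Of any two functions $\eta\in C_c^\infty$ with disjoint supports, at least one satisfies
$$\int\mathcal A^2\eta^2\le\int|\nabla u|^2|\nabla\eta|^2+\int V\operatorname{div}(\eta^2u\nabla u).\tag{4}$$

The last integral vanishes for constant $V$. By a change of variables, $u\in\mathcal S(V,h,c)$ implies
$$u(y+r\,\cdot)\in\mathcal S\big(r^2V(y+r\,\cdot),\,r^2h,\,r^{2-N}c\big).\tag{5}$$

**Lemma 4 (limits).** *Let $V_k\to V$ and $h_k\to h$ locally uniformly, and let $\limsup c_k\le c$. A uniformly bounded sequence $u_k\in\mathcal S(V_k,h_k,c_k)$ has a subsequence converging in $C^1_{\rm loc}\cap W^{2,2}_{\rm loc}$ to some $u\in\mathcal S(V,h,c)$, with $\mathcal A(u)\le\liminf\mathcal A(u_k)$ a.e. It suffices that $u_k$ satisfy (S1)–(S3) for test functions supported in $B_k$.*

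*Proof.* Elliptic estimates give convergence of a subsequence in $C^1_{\rm loc}$. Then $\Delta u_k$ converges locally uniformly, so $D^2u_k$ converges in $L^2_{\rm loc}$ and, along a subsequence, a.e. Thus $\mathcal A(u_k)\to\mathcal A(u)$ a.e. on $\{\nabla u\ne0\}$, and Fatou's lemma gives (S3). For (S1) and (S2), test with $\min(v,u_k)$, which converges to $v$ in $H^1$. ∎

**Lemma 5 (construction on a torus).** *On a flat torus, let $V>0$ be smooth and let $h\in C_c^\infty((0,M))$. Let $\gamma$ be a path of nonnegative $H^1$ functions from $0$ to $\{I<0\}$. Then (1) has a solution $0<u\le M$ on the torus satisfying (S1)–(S3) with $c=\max I\circ\gamma$.*

*Proof.* Choose $L>0$ such that $h(s)+Ls$ is increasing, and use the norm $\|u\|^2=\int|\nabla u|^2+(V+L)u^2$. Then $\nabla I(u)=u-Tu$, where
$$Tu=(-\Delta+V+L)^{-1}(h(u)+Lu).$$
The map $T:L^2\to H^1$ is Lipschitz and order preserving, and $T0=0$. The functional $I$ is coercive and bounded below. It satisfies the Palais–Smale condition and has a compact critical set.

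The flow $\dot u=-u+Tu$ is global. It preserves order, as one sees by Picard iteration in
$$u(t)=e^{-t}u(0)+\int_0^te^{s-t}Tu(s)\,ds.$$
In particular, it preserves the cone $P=\{u\ge0\}$.

Let $\mathcal B\subset P$ be the set of points whose orbit tends to $0$. Since $I'(u)u\ge c_0\|u\|^2$ near $0$ for some $c_0>0$, the set $\mathcal B$ is open in $P$. Also $I\ge0$ on $\overline{\mathcal B}$.

If $0\le v\le u\in\mathcal B$, the orbit of $v$ tends to $0$ in $L^2$. By the integral formula it does so in $H^1$, and hence $v\in\mathcal B$. If $0\le v\le u\in\overline{\mathcal B}$, then $v\in\overline{\mathcal B}$: take $u_k\in\mathcal B$ tending to $u$ and use $\min(v,u_k)\to v$.

The boundary $\Sigma$ of $\mathcal B$ in $P$ is closed and forward invariant. It does not contain $0$, and it meets $\gamma$. Each orbit in $\Sigma$ accumulates at a critical point in $\Sigma$ of no greater energy. So $\inf_\Sigma I$ is attained at a critical point $u$, and $I(u)\le c$. This $u$ is smooth and positive, and $u\le M$ by the maximum principle. Since $I\ge0$ on $\{0\le v\le u\}$, properties (S1) and (S2) hold.

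To prove (S3), put $Q(\phi)=\int|\nabla\phi|^2+(V-h'(u))\phi^2$. Multiply the differentiated equation $(-\Delta+V-h'(u))u_i=-V_iu$ by $u_i\eta^2$ and sum over $i$. This gives
$$Q(|\nabla u||\eta|)=\int|\nabla u|^2|\nabla\eta|^2+\int V\operatorname{div}(\eta^2u\nabla u)-\int\mathcal A^2\eta^2.$$
If (S3) fails, there are therefore Lipschitz functions $\phi_1,\phi_2\ge0$ with disjoint supports and $Q(\phi_i)<0$. For small $t>0$, Taylor's formula gives
$$I\big(u-(1-s)t\phi_1+st\phi_2\big)<I(u)\qquad(0\le s\le1).$$
This segment lies in $P$. It starts in $\overline{\mathcal B}$, because $u-t\phi_1\le u$. It ends outside $\mathcal B$, because $u+t\phi_2\ge u\notin\mathcal B$. So it meets $\Sigma$, contradicting the minimality of $u$. ∎

## 3. Two estimates

**Lemma 6 (decay).** *Assume (T) and (H), with $h$ compactly supported and nonresonant. Then $\mathcal S(V,h,c)\subset H^1$.*

*Proof.* Let $u\in\mathcal S(V,h,c)$. Choose $\tau>0$ with $|h(s)|\le V_0s/2$ on $[0,\tau]$, and put $\eta_\varepsilon=e^{-\varepsilon|x|}$. Testing (1) with $u\eta_\varepsilon^2$ gives, for small $\varepsilon$,
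$$\int(|\nabla u|^2+u^2)\eta_\varepsilon^2\le C\int_{\{u\ge\tau\}}\eta_\varepsilon^2,\tag{6}$$
with $C$ independent of $\varepsilon$. It therefore suffices to show that $\{u\ge\tau\}$ is bounded. Suppose instead that $u(y_k)\ge\tau$ with $|y_k|\to\infty$.

*Step 1: a limit at infinity.* By Lemma 4, along a subsequence $u(\cdot+y_k)\to w\in\mathcal S(V_\infty,h,c)$, with $w(0)\ge\tau$. By (S3), $u$ satisfies (4) for all $\eta$ supported outside some compact set. Hence $w$ satisfies (4) for every $\eta$.

Moreover, $w\in\mathcal S(V_\infty,h,0)$. Indeed, suppose $D_w(v)>0$. The functions $v_k=\min(v(\cdot-y_k),u)$ satisfy $D_u(v_k)\to D_w(v)$. Since $D_u$ is additive on disjoint supports, a sum of sufficiently many $v_k$ with disjoint supports violates (S2).

*Step 2: a limit with $\mathcal A=0$.* Since $\nabla w$ is bounded, (4) extends to $\eta_\varepsilon$. Let $E=\{w\ge\tau\}$. Inequality (6) applies to $w$, so $|E|>0$ and
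$$\int\mathcal A(w)^2\eta_\varepsilon^2\le C\varepsilon^2\int_E\eta_\varepsilon^2.$$
For fixed $R$, Fubini's theorem gives
$$\int_E\eta_\varepsilon(y)^2\int_{B_R(y)}\mathcal A(w)^2\,dx\,dy\le C|B_R|e^{2\varepsilon R}\varepsilon^2\int_E\eta_\varepsilon^2.$$
Letting $\varepsilon\to0$ shows that $\inf_{y\in E}\int_{B_R(y)}\mathcal A(w)^2=0$ for every $R$. By Lemma 4 we may replace $w$ by a limit of its translates and assume
$$w\in\mathcal S(V_\infty,h,0),\qquad w(0)\ge\tau,\qquad\mathcal A(w)=0.$$

*Step 3: $w$ is one-dimensional.* By (3), $\nu$ is locally constant on $\{\nabla w\ne0\}$. Suppose $\nabla w(x_0)\ne0$, and let $\Pi$ be the hyperplane through $x_0$ orthogonal to $\nabla w(x_0)$. The set $\{x\in\Pi:\nabla w(x)=\nabla w(x_0)\}$ is open and closed in $\Pi$, so it equals $\Pi$. Nonparallel hyperplanes intersect, so all these hyperplanes are parallel. After a rotation, $w=w(x_1)$ and $w''=-g(w)$.

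*Step 4: contradiction.* Let $a=\inf w$. Along a minimizing sequence $w'\to0$, so
$$\tfrac12w'^2+G(w)=G(a),\qquad e(w)=w'^2-G(a).$$
Apply (S1) to functions equal to a constant $s\le a$ on a large ball and cut off in a layer of width one. This gives $G\le0$ on $[0,a]$. By nonresonance $G>0$ immediately to the right of $\xi$, so $a\le\xi$.

Now apply (S2), with $c=0$, to $v=\psi(x_1)\theta(x')w$. Here $\psi$ is a cutoff of $[-T,T]$ and $\theta$ is a cutoff of a large cube in $\mathbb R^{N-1}$, both with transition layers of width one. (Omit $\theta$ if $N=1$.) Dividing by the volume of the cube and letting the cube grow, we obtain
$$\int_{-T}^T\big(w'^2-G(a)\big)\le C\int_{T<|t|<T+1}(w^2+w'^2).\tag{7}$$
The right side is bounded, so $G(a)=0$ and $w'\in L^2(\mathbb R)$. In particular $w'\to0$ at $\pm\infty$.

Since $G(w)=-w'^2/2\le0$ and $a\le\xi$, the range of $w$ lies in $[0,\xi]$. At each end $G(w)\to0$, so $w$ tends to $0$ or to $\xi$. The limit $\xi$ is impossible, because it would give $w''\to-g(\xi)\ne0$. Hence the right side of (7) tends to $0$. Thus $w\equiv0$, a contradiction. ∎

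**Lemma 7 (local estimate).** *Suppose $0\le V\le\Lambda$ and $h(s)\ge-\Lambda s$ for $s\ge0$. Every $u\in\mathcal S(V,h,c)$ satisfies*
$$\|u\|_{H^1(B_1)}^2\le C(N,\Lambda)\big(c+\|u\|_{L^1(B_{10})}^2\big).$$

*Proof.* Let $m=\|u\|_{L^1(B_{10})}$ and $\omega=(u^2+|\nabla u|^2)^{1/2}$. Since $-\Delta u\ge-2\Lambda u$,
$$|\Delta u|\le-\Delta u+4\Lambda u.\tag{8}$$
Integrating against a cutoff gives $\|\Delta u\|_{L^1(B_{19/2})}\le Cm$. The interior $W^{1,1}$ estimate then gives $\|\omega\|_{L^1(B_9)}\le Cm$.

*Step 1: an annulus.* For $\rho\in\{2,6\}$ fix cutoffs $\zeta_\rho\in C_c^\infty(B_9)$ with disjoint supports, equal to $1$ on $A_\rho=\{\rho-1<|x|<\rho+2\}$. For one of them, say $\zeta=\zeta_\rho$, inequality (4) holds with $\eta=\zeta^{N+1}$. Put $Y=\|\zeta^N\omega\|_2$ and note that $\eta+|\nabla\eta|\le C\zeta^N$.

By (8) and integration by parts, $\int\eta^2u|\Delta u|\le CY^2$. Hence (4) gives $\int\mathcal A^2\eta^2\le CY^2$. Since $\operatorname{div}(|\nabla u|\nabla u)=|\nabla u|(\Delta u+u_{\nu\nu})$, (3) and (8) give
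$$|\nabla u||D^2u|\le-\tfrac12\operatorname{div}(|\nabla u|\nabla u)+C(\mathcal A+u)|\nabla u|.$$
Integrating against $\eta^2$ yields $\int\eta^2|\nabla u||D^2u|\le CY^2$, and therefore $\int|\nabla(\eta^2\omega^2)|\le CY^2$.

Sobolev's inequality gives $\|\eta\omega\|_q\le CY$ for $q=2N/(N-1)\in(2,\infty]$. By Hölder's inequality,
$$Y\le\|\eta\omega\|_q^{N/(N+1)}\|\omega\|_{L^1(B_9)}^{1/(N+1)}\le CY^{N/(N+1)}m^{1/(N+1)}.$$
Thus $\|u\|_{H^1(A_\rho)}\le Y\le Cm$.

*Step 2: the ball.* Let $A=\{\rho<|x|<\rho+1\}$. Apply (S1) to $\theta u$, where $\theta\in C_c^\infty(A_\rho)$ is a cutoff equal to $1$ on $A$. Since $H(s)\ge-\Lambda s^2/2$, we get $\int_A|H(u)|\le Cm^2$.

Let $\psi\in C_c^\infty(B_{\rho+1})$ be a cutoff equal to $1$ on $B_\rho$. Property (S2) with $v=\psi u$ gives
$$\int_{B_\rho}e_0\le\int_{B_\rho}e(u)\le c+Cm^2.$$
Now (2) yields
$$\int_{B_\rho}|\nabla u|^2\le Nc+Cm^2+C\int_{B_\rho}u|\nabla u|.$$
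The last term is absorbed using $\|u\|_{L^2(B_\rho)}\le\varepsilon\|\nabla u\|_{L^2(B_\rho)}+C_\varepsilon m$. ∎

## 4. Compactly supported nonlinearities

We use the following known fact [BL, BGK, JT1, JT2]; compare [AIW, (3.10)–(3.11)]. Let $h$ be compactly supported, satisfy (H), and be nonresonant if $N=1$. Then the least value $m_\infty$ of $I_\infty$ on its nontrivial critical points is positive and attained. Moreover, there is a path $\gamma$ from $0$ to $\{I_\infty<0\}$ with $\max I_\infty\circ\gamma=m_\infty$ and $\gamma(t)>0$ everywhere for $t>0$. Evaluating $I$ on this path shows that, under (T),
$$c(V,h)<m_\infty\quad\text{if }V\not\equiv V_\infty.\tag{9}$$

**Proposition 8.** *Assume (T) and (H), with $h=0$ on $[M,\infty)$. If $h$ is nonresonant or (D) holds, there is $u\in H^1\cap\mathcal S(V,h,c(V,h))$ with $0<u\le M$.*

*Proof.* Put $c=c(V,h)$, which is finite by (H). It suffices to find
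$$0\ne w\in H^1\cap\mathcal S(\tilde V,h,c),\qquad w\le M,\tag{10}$$
where $\tilde V$ is either a translate of $V$ or the constant $V_\infty$. Indeed, suppose $\tilde V=V_\infty\not\equiv V$. Then (S2) with $v=\psi_Rw$ and $R\to\infty$ gives $m_\infty\le I_\infty(w)\le c$, contrary to (9). In the remaining cases a translate of $w$ is the required solution.

*The nonresonant case.* Choose $h_k\in C_c^\infty((0,M))$ with $h_k(s)/s\to h(s)/s$ uniformly. Choose smooth $V_k\ge V_0$, $2k$-periodic in each variable, with $\sup_{[-k,k]^N}|V_k-V|\to0$. This is possible because $V$ has a limit at infinity.

By taking positive parts and cutting off, $c$ can be approached by paths of nonnegative functions, each path being supported in a fixed ball. So Lemma 5 gives periodic solutions $0<u_k\le M$ for $(V_k,h_k)$, with levels $c_k$ satisfying $\limsup c_k\le c$.

At a maximum point $x_k\in[-k,k]^N$ we have $h_k(u_k)\ge V_0u_k$. Hence $u_k(x_k)$ is bounded away from $0$. Along a subsequence, $V_k(\cdot+x_k)$ converges locally uniformly to a translate of $V$ or to $V_\infty$. Applying Lemma 4 to $u_k(\cdot+x_k)$ and Lemma 6 to the limit gives (10).

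*The case (D).* By Sard's theorem for $2H(s)/s^2$, there are $t_k\to1$ such that $t_kh$ satisfies (H) and is nonresonant. Let $u_k$ be the corresponding solutions from the first case. By (S2) their energies are at most $c_k=c(V,t_kh)$, and $\limsup c_k\le c$. We show that $(u_k)$ is bounded in $H^1$. Translating to maximum points and using Lemma 4 and Fatou's lemma then gives (10).

Write $u=u_k$ and $K=\|\nabla u\|_2^2$. Choose $\tau>0$ such that $t_k|h(s)|\le V_0s/2$ on $[0,2\tau]$ for all $k$. Testing the equation with $\min(u,(2\tau-u)_+)$ gives $\int_{\{u<\tau\}}u^2\le CK$. Thus $z=\min(u,\tau)^2$ satisfies $\int|\nabla z|\le CK$. Also $u^2\le Cz$. The $L^1$ Hardy and Sobolev inequalities, valid for $N\ge2$, give
$$\int\frac{u^2}{|x|}+\|u^2\|_{N/(N-1)}\le CK.\tag{11}$$
In particular, a bound on $K$ bounds $|\{u\ge\tau\}|$, and hence $\|u\|_2$.

Suppose $W:=V_\infty-V=o(|x|^{-3/2})$. In (2), take $\psi=\psi_R$, integrate the $V_\infty$ term by parts, and let $R\to\infty$. We obtain
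$$K\le Nc_k+\frac N2\int Wu^2+\int Wu\,x\cdot\nabla u\le Nc_k+\frac K2+\frac12\int(NW+|x|^2W^2)u^2.$$
The last weight is $o(1/|x|)$. By (11) and $u\le M$, the last integral is at most $\varepsilon K+C_\varepsilon$.

In the second alternative of (D), integrating the whole $V$ term by parts gives
$$K\le Nc_k+\frac12\int(x\cdot\nabla V)_+u^2.$$
Split this weight into an $L^1$ function and a function of small $L^N$ norm. Again the integral is at most $\varepsilon K+C_\varepsilon$. In both cases $K$ is bounded. ∎

## 5. Proofs of Theorems 1 and 2

### Test functions

Suppose (F0) and either (F1) or (F3) hold, and let $\tilde f\ge0$ agree with $f$ near $0$. Write $\tilde F$ for its primitive. Choose $s_j\to0$ with $F(s_j)>0$. If $N\ge3$, require also
$$F(s_j)/s_j^{2^*}\to\limsup_{s\to0^+}F(s)/s^{2^*}.$$
This limit is positive under (F3), since $F/s^{2^*}$ is then positive and nonincreasing near $0$. Put
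$$R_j^2=\frac{\|\nabla\psi_1\|_2^2}{|B_1|}\,\frac{s_j^2}{F(s_j)}\to\infty,\qquad\phi_j=s_j\psi_{R_j},\qquad\beta_j=s_j^2R_j^{N-2}.$$
Then
$$\int\Big(\tfrac12|\nabla\phi_j|^2-\tilde F(\phi_j)\Big)\le-\tfrac12\|\nabla\psi_1\|_2^2\,\beta_j<0.\tag{12}$$
For $N\ge3$ we have $\beta_j=C(s_j^{2^*}/F(s_j))^{(N-2)/2}$. So in every dimension $\beta_j\to\beta<\infty$, and $\beta=0$ under (F1).

Consider the path $t\mapsto t\phi_j(\sqrt\lambda\,x)$, $0\le t\le1$, for fixed $j$. After rescaling, the potential term tends to $0$ as $\lambda\to\infty$, so the endpoint has negative energy by (12). Letting $\lambda\to\infty$ and then $j\to\infty$ gives
$$\limsup_{\lambda\to\infty}\lambda^{(N-2)/2}c(V,\lambda\tilde f)\le C\beta.\tag{13}$$
This holds under both (T) and (C).

### Proof of Theorem 1(a)

Call $\lambda$ admissible if $\lambda\notin\mathcal R$ or (D) holds. Since $\xi_\lambda\to0$, Proposition 8 applies to $\lambda\tilde f$ for all large admissible $\lambda$, whenever $\tilde f$ is continuous, compactly supported and equal to $f$ near $0$.

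Under (F2), choose a zero $z\in(0,\delta]$ of $f$ and take $\tilde f=f\mathbf 1_{[0,z]}$. The resulting solution is at most $z$, and we are done.

Otherwise, after decreasing $\delta$, we have $f>0$ on $(0,\delta]$. Under (F3) we may also assume $sf\le2^*F$ there. Let $\tilde f=\chi f$, where $\chi$ is continuous and nonincreasing, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Let $u_\lambda$ be given by Proposition 8. It suffices to prove $u_\lambda\le\delta/2$ for all large admissible $\lambda$.

Suppose $u_{\lambda_k}(x_k)>\delta/2$ with $\lambda_k\to\infty$. By (5), (13) and Lemma 4, a subsequence of $u_{\lambda_k}(x_k+\lambda_k^{-1/2}\,\cdot)$ converges to
$$w\in\mathcal S(0,\tilde f,C\beta),\qquad w(0)\ge\delta/2.$$
By (S1) and (12), $w<s_j$ somewhere in $B_{2R_j}$. Since $w$ is nonnegative and superharmonic, its average over $B_{10R_j}$ is at most $Cs_j$. In particular $\inf w=0$. Applying Lemma 7 to $w(R_j\,\cdot)$, using (5), gives
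$$\int_{B_{R_j}}|\nabla w|^2\le C(\beta+\beta_j).$$
Under (F1) the right side tends to $0$. Then $w$ is constant, a contradiction.

Under (F3) we obtain $\nabla w\in L^2$. Since the averages above tend to $0$, the Sobolev and Hardy inequalities give $w\in L^{2^*}$ and $w/|x|\in L^2$. Property (S1) with $v=\psi_Rw$ shows that $\tilde F(w)\in L^1$. Use (2) with $\psi=\psi_R$, test the equation with $\psi_Rw$, and let $R\to\infty$. This gives
$$2^*\int\tilde F(w)=\int|\nabla w|^2=\int w\tilde f(w).$$
However, $s\tilde f\le2^*\chi F\le2^*\tilde F$, and $s\tilde f<2^*\tilde F$ at arbitrarily small $s$. Since $w$ takes every value in $(0,\delta/2)$, this is a contradiction. ∎

### Proof of Theorem 1(b)

Under (F2), truncate at a zero as above and put $\kappa=0$.

In the other case, $\Phi$ is positive and nondecreasing near $0$, and tends to $0$. Decrease $\delta$ so that this holds on $(0,\delta]$ and $\Phi'(\delta)>0$. Put $\kappa=f(\delta)/\delta$. Let $\tilde f=f$ on $[0,\delta]$ and $\tilde f(s)=\kappa s$ for $s\ge\delta$.

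In both cases $|\tilde f(s)-\kappa s_+|\le C\min(|s|,1)$. The functional $I$ with $h=\lambda\tilde f$ has mountain pass geometry on $H_V$ for large $\lambda$.

Suppose a Palais–Smale sequence is unbounded. Divide it by its norm. By (C), a subsequence converges strongly to a nonzero solution of $-\Delta v+Vv=\lambda\kappa v_+$. Then $v\ge0$, so $\lambda\kappa$ is the first eigenvalue of $-\Delta+V$. This is impossible for large $\lambda$. Bounded Palais–Smale sequences are precompact by (C). Hence there is a positive critical point $u$ at level $c(V,\lambda\tilde f)$. Since $-\Delta u\le C\lambda u$, it is bounded and tends to $0$ at infinity.

Under (F2), the maximum principle finishes the proof. In the other case, $\frac12s\tilde f-\tilde F$ is nonnegative, and is at least some $d>0$ on $[\delta',\infty)$ for some $\delta'\in(0,\delta)$. Let $\Omega=\{u>\delta'\}$. By (13),
$$\lambda d|\Omega|\le I(u)-\tfrac12I'(u)u=o(\lambda^{1-N/2}).$$
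So $\lambda|\Omega|^{2/N}\to0$. The standard maximum estimate for the Laplacian on $\Omega$ gives
$$\|u\|_\infty\le\delta'+C\lambda|\Omega|^{2/N}\|u\|_\infty.$$
Hence $\|u\|_\infty\le\delta$ for large $\lambda$. ∎

### Proof of Theorem 2

By (H) and the mean value theorem, there is $s_*>0$ with $G(s_*)>0$ and $g(s_*)>0$. If $h(M)=0$ for some $M>s_*$, apply Proposition 8 to $h\mathbf 1_{[0,M]}$.

Otherwise $h>0$ on $[s_*,\infty)$, so $h(s)\ge-\Lambda s$ for some $\Lambda\ge V_\infty$. For $M>s_*$ let $h_M(s)=\chi(s/M)h(s)$, where $\chi$ is a cutoff equal to $1$ on $[0,1]$. Let $u_M$ be the solution given by Proposition 8.

Fix $\phi\in C_c^\infty(B_R)$ with $0\le\phi\le s_*$ and $I_\infty(\phi)<0$. The path $t\phi$ bounds $c(V,h_M)$ independently of $M$. Every translate of $\phi$ has negative energy, so (S1) gives $\inf_{B_R(y)}u_M\le s_*$ for all $y$. Since $-\Delta u_M+2\Lambda u_M\ge0$, the weak Harnack inequality bounds $\|u_M\|_{L^1(B_{10}(y))}$. By Lemma 7,
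$$\sup_{M,\,y}\|u_M\|_{H^1(B_1(y))}<\infty.$$

This implies a uniform $L^\infty$ bound. For $N=1$ it is immediate. For $N\ge2$ we have $-\Delta u_M\le h_+(u_M)$, so it suffices to bound $h_+(u_M)$ in $L^N(B_{1/2}(y))$. For $N=2$, Trudinger's inequality does this. For $N\ge3$, the Brezis–Kato iteration does it, because for every $\varepsilon>0$
$$h_+(u_M)\le(\varepsilon u_M^{4/(N-2)}+C_\varepsilon)u_M,$$
and $u_M^{4/(N-2)}$ is bounded in $L^{N/2}(B_1(y))$.

Thus $u_M\le M$ for large $M$, and $u_M$ solves (1). ∎

## 6. Proof of Theorem 3

We choose the potential so that decaying radial solutions satisfy a first-order equation outside a ball.

**Construction.** Put $n=N-1$. If $N=2$, let $\sigma=1$ and $r_0=2/3$. If $N\ge3$, let $r_0=n$ and let $\sigma>0$ be small. Define
$$b=\frac n{\sigma+2},\qquad a(r)=1+\frac br,\qquad V_*(r)=a^2-a'-\frac nra=1-\frac{\sigma b}r-\frac{b(n-1-b)}{r^2}.$$
On $[r_0,\infty)$ the function $V_*$ is positive and strictly increasing, with limit $1$. Set $V(x)=V_*(\max(|x|,r_0))$.

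Let
$$h_*(s)=(\sigma+2)s^{\sigma+1}-(\sigma+1)s^{2\sigma+1},\qquad\mu=\max_{s>0}\frac{h_*(s)}s=1+\frac{\sigma^2}{4(\sigma+1)}.$$
Fix $M$ with $M^\sigma>B:=(1+\frac1{\sigma r_0})^{\sigma b}$. Choose a compactly supported $h\in C^1$ such that $h=h_*$ on $[0,M]$, $h(s)\le\mu s$ everywhere, and $G$ is positive somewhere. The last property is obtained by taking $h(s)=\mu s$ on a long interval. On $[0,M]$ we have $G(s)=-\frac12s^2(1-s^\sigma)^2$, so $h$ is resonant.

Suppose $u\in H^1$ is a positive solution of (1). Then $u\in C^2$, and $u$ and $\nabla u$ tend to $0$ at infinity.

**Symmetry.** We use moving planes as in [LN]. For $\ell>0$, let $x^\ell$ be the reflection of $x$ in $\{x_1=\ell\}$. On $\{x_1>\ell\}$, the function $d(x)=u(x^\ell)-u(x)$ satisfies
$$-\Delta d+(V-q)d=\big(V(x)-V(x^\ell)\big)u(x^\ell)\ge0,$$
where $q$ is a bounded difference quotient of $h$. The right side is not identically zero. Also $V-q>0$ wherever $d<0$ and $|x|$ is large, so negative minima of $d$ lie in a fixed ball. Thus $d\ge0$ for large $\ell$, and the strong maximum principle and Hopf's lemma allow $\ell$ to decrease to $0$. The direction is arbitrary, so $u=u(r)$.

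**The exterior region.** Put $z=u'+au-u^{\sigma+1}$. Wherever $r>r_0$ and $u<M$, a direct computation using $(\sigma+2)(a-1)=n/r$ gives
$$z'=\Big(a-\frac nr-(\sigma+1)u^\sigma\Big)z.$$
As $r\to\infty$, the coefficient tends to $1$ while $z\to0$. So $z=0$ on the maximal interval $(r_1,\infty)\subset(r_0,\infty)$ on which $u<M$.

On this interval $y=u^{-\sigma}>0$ satisfies $(r^{-\sigma b}e^{-\sigma r}y)'=-\sigma r^{-\sigma b}e^{-\sigma r}$. Integrating to infinity and using Jensen's inequality, we get
$$y(r)\ge\int_0^\infty\Big(1+\frac t{\sigma r}\Big)^{-\sigma b}e^{-t}\,dt\ge\Big(1+\frac1{\sigma r}\Big)^{-\sigma b}\ge\frac1B.$$
Hence $u^\sigma\le B<M^\sigma$ there, and so $r_1=r_0$. The function $p=-u'/u$ therefore satisfies
$$p(r_0)=a(r_0)-u(r_0)^\sigma\ge1+\frac b{r_0}-B.\tag{14}$$

**The interior region.** We have $p(0)=0$, and on $(0,r_0]$
$$\mathcal Lp:=p'-p^2+\frac nrp=\frac{h(u)}u-V\le A:=\mu-V_*(r_0).$$
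If $\mathcal L\bar p>A$ on $(0,r_0]$ and $p<\bar p$ for small $r>0$, then $p<\bar p$ on $(0,r_0]$, since a first contact point is impossible.

For $N=2$ we have $A=3/8$. Take $\bar p=r/5$. Then $\mathcal L\bar p=\frac25-\frac{r^2}{25}>\frac38$ on $(0,\frac23]$, and $p'(0)\le\frac3{16}<\frac15$. Thus $p(r_0)<2/15$. But (14) gives
$$p(r_0)\ge\tfrac32-(\tfrac52)^{1/3}>0.14>\tfrac2{15}.$$

For $N\ge3$ take $\bar p=(n-1)/(2r)$, so that $\mathcal L\bar p=(n-1)^2/(4r^2)$. As $\sigma\to0$,
$$Ar_0^2\to\frac{n(n-2)}4<\frac{(n-1)^2}4.$$
So $p(r_0)<(n-1)/(2n)$ for small $\sigma$. But the right side of (14) tends to $1/2$ as $\sigma\to0$.

Both cases are contradictory, so there is no positive solution. ∎
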